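\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\G}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short computation of the adjoint torsion of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adjoint Reidemeister torsion, two-bridge knot, Riley polynomial, vanishing identity}

\begin{abstract}
We give short proofs of Yoon's formula and vanishing identity for the adjoint Reidemeister torsion of two-bridge knots. The formula comes from deforming a single generator, and the identity from deleting a single letter of the word that defines the Riley polynomial.
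\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be the exterior of a knot $K\subset S^3$ with meridian $\mu$, and let $X_K$ be the variety of characters $\chi_\rho$ of irreducible representations $\rho:\pi_1(M)\to\G$. The \emph{adjoint Reidemeister torsion} $\Tbb_\mu$ of Porti \cite{Por97} is a function on the $\mu$-regular part of $X_K$, built from the cochains of $M$ with coefficients in $\mathfrak{sl}_2(\Cbb)$.

After computations for special families \cite{DHY09,Tra16} and for holonomy representations \cite{OT15}, Yoon \cite{Yoo22b} expressed $\Tbb_\mu$ in terms of the Riley polynomial for every two-bridge knot, and deduced a vanishing identity. The purpose of this paper is to give simpler proofs of both results.

Let $K$ be the two-bridge knot of type $(p,q)$, where $p$ and $q$ are odd and coprime and $|q|<p$. Its group is generated by meridians $g_1=\mu$ and $g_2$ subject to $wg_1=g_2w$, where
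\[
w=g_1^{\epsilon_1}g_2^{\epsilon_2}\cdots g_1^{\epsilon_{p-2}}g_2^{\epsilon_{p-1}},\qquad \epsilon_i=(-1)^{\lfloor iq/p\rfloor}.
\]
Following Riley \cite{Ril84}, we put irreducible representations in the form
\begin{equation}\label{eqn:rep}
\rho(g_1)=\begin{pmatrix} m&1\\0&m^{-1}\end{pmatrix},\qquad
\rho(g_2)=\begin{pmatrix} m&0\\-u&m^{-1}\end{pmatrix}.
\end{equation}
For a word $g$ in $g_1$ and $g_2$, write $g_{ij}\in\Zbb[m^{\pm1},u]$ for the entries of $\rho(g)$ and set $\phi_g=g_{11}-(m-m^{-1})g_{12}$. The matrices \eqref{eqn:rep} satisfy the relation exactly when the \emph{Riley polynomial} $\phi_w$ vanishes. Finally, let $k$ be the odd integer determined by $0<k<p$ and $kq\equiv\pm1 \pmod{2p}$, and let $v$ consist of the first $k-1$ letters of $w$.

\begin{theorem}[Yoon; Theorem \ref{thm:main}]\label{thm:int1}
At every point of $X_K$ with $m\neq\pm1$ and $\partial\phi_w/\partial u\neq0$, the torsion is defined and
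\[
\Tbb_\mu(\chi_\rho)=\pm\frac{m^{\epsilon_k+1}}{2(m^2-1)}\,\frac{w_{11}}{v_{11}\phi_v}\,\frac{\partial\phi_w}{\partial u},
\]
with the same sign at all such points.
\end{theorem}

The statement in \cite{Yoo22b} also assumes $\partial\phi_w/\partial m\neq0$, which we do not need. The proof there expands the relator in a three-parameter deformation, constructs a cocycle generating $H^1$, and evaluates a $6\times6$ determinant. We keep $\rho(g_1)$ fixed. The determinant is then block triangular, and no cocycle has to be found. Instead of expanding the relator, we use one of its entries and the invariance of the trace under conjugation.

Motivated by the 3d--3d correspondence, Gang, Kim and Yoon \cite{GKY21} conjectured that for a hyperbolic knot whose $X_K$ has only one-dimensional components,
\begin{equation}\label{eqn:conj}
\sum_{\chi_\rho\in\tr_\mu^{-1}(c)}\frac1{\Tbb_\mu(\chi_\rho)}=0\qquad\text{for generic } c\in\Cbb,
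\end{equation}
where $\tr_\mu:X_K\to\Cbb$ sends $\chi_\rho$ to $\tr\rho(\mu)$.

\begin{theorem}[Yoon; Theorem \ref{thm:main2}]\label{thm:int2}
Every hyperbolic two-bridge knot satisfies \eqref{eqn:conj}.
\end{theorem}

Twist knots are treated separately in \cite{Yoo22a,TTY26}, and March\'e and Yoon \cite{MY25} use continuants to prove the analogue for $c=2$. The only earlier proof of Theorem \ref{thm:int2} itself that we know is in \cite{Yoo22b}. It follows the two highest coefficients of several matrix entries through an induction and compares them case by case. We observe instead that Theorem \ref{thm:int1} can be rewritten as
\begin{equation}\label{eqn:short}
\frac1{\Tbb_\mu(\chi_\rho)}=\pm\,2m^{-\epsilon_k}\,\frac{\phi_{\widehat w}}{\partial\phi_w/\partial u},
\end{equation}
where $\widehat w$ is $w$ with its $k$-th letter deleted. If $K$ is hyperbolic, the two neighbors of that letter cancel. The degree in $u$ therefore drops by at least two, and \eqref{eqn:conj} follows from the residue theorem.

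Several ingredients are retained from \cite{Yoo22b}: the use of Weil's description of the coboundary, the representative of $H^2$, the $2$-chain carrying $\partial M$ (read there from a diagram, and derived here from the exponents $\epsilon_i$), and the final appeal to residues, which goes back to \cite{GKY21,Yoo22a}. No result of \cite{Yoo22b} is assumed. The shape of \eqref{eqn:short} was suggested by the Farey recursion for Riley polynomials, see \cite{Che19}, but the proof does not use it.

Section \ref{sec:basic} recalls the definition of the torsion. Section \ref{sec:twobridge} lists the classical facts on two-bridge knots that we need, and the two theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

\section{Preliminaries: the torsion of a one-relator complex}\label{sec:basic}

\subsection{Basic definitions}
The material of this section is standard, see \cite{Por97,Dub06}, and our normalization is that of \cite{Yoo22b}. We equip $\g=\mathfrak{sl}_2(\Cbb)$ with the Killing form $\langle X,Z\rangle=4\tr(XZ)$. Determinants in $\g$ and in $\g\oplus\g$ refer to the basis
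\[
e_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
e_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
e_3=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
of each summand. For an irreducible representation $\rho$ we write $g\cdot X=\rho(g)X\rho(g)^{-1}$.

Suppose that $M$ is simple homotopy equivalent to the $2$-complex $Y$ of a presentation $\langle g_1,g_2\mid r\rangle$ with $g_1=\mu$. The twisted cochain complex of $Y$ is
\[
0\longrightarrow\g\overset{\delta^0}{\longrightarrow}\g\oplus\g\overset{\delta^1}{\longrightarrow}\g\longrightarrow0,
\qquad \delta^0X=(g_1\cdot X-X,\ g_2\cdot X-X),
\]
and we denote its cohomology by $H^\ast$. Assume that $\tr\rho(\mu)\neq\pm2$. The traceless part $P$ of $\rho(\mu)$ is fixed by $\pi_1(\partial M)$. Evaluating cochains on $\mu$ and on $\partial M$, and pairing with $P$, gives linear forms $F_1$ and $F_2$ which descend to $H^1$ and $H^2$.

To write them down, let $\lambda$ be a word that forms a basis of $\pi_1(\partial M)$ together with $\mu$, and suppose that $\lambda g_1\lambda^{-1}g_1^{-1}=\prod_j y_jr^{n_j}y_j^{-1}$ in the free group. Since $M$ is aspherical, a $2$-chain in the universal cover of $Y$ is determined by its boundary. The $2$-cell of the torus $\partial M$ is therefore carried to $\pm\sum_j n_jy_j\widetilde r$, where $\widetilde r$ is the lifted $2$-cell of $Y$. Thus
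\begin{equation}\label{eqn:F}
F_1(X_1,X_2)=\langle P,X_1\rangle,\qquad F_2(Z)=\pm\sum_j n_j\langle P,y_j\cdot Z\rangle.
\end{equation}

The representation $\rho$ is \emph{$\mu$-regular} if restriction to $\mu$ is injective on $H^1$, that is, if $F_1:H^1\to\Cbb$ is injective. In that case $H^0=0$ and both maps $F_i:H^i\to\Cbb$ are isomorphisms. Choose cocycles $h^i$ with $F_i(h^i)=1$, and $1$-cochains $b_1,b_2$ whose coboundaries form a basis of $\operatorname{Im}\delta^1$. The \emph{adjoint Reidemeister torsion} is
\begin{equation}\label{eqn:def}
\Tbb_\mu(\chi_\rho)=\pm\frac{\det(\delta^1b_1,\ \delta^1b_2,\ h^2)}{\det(\delta^0e_1,\ \delta^0e_2,\ \delta^0e_3,\ h^1,\ b_1,\ b_2)}.
\end{equation}
The sign in \eqref{eqn:F} is fixed by the orientation of $\partial M$, and the sign in \eqref{eqn:def} by the cell structure and the homology orientation \cite{Tur01}. Neither depends on $\rho$.

\subsection{The coboundary as a derivative}
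Given $(X_1,X_2)\in\g\oplus\g$, define representations of the free group on $g_1,g_2$ by $\rho_t(g_i)=e^{tX_i}\rho(g_i)$. The map $g\mapsto\frac{d}{dt}\big|_{t=0}\rho_t(g)\rho(g)^{-1}$ is the crossed homomorphism with $g_i\mapsto X_i$. Hence, as observed by Weil \cite{Wei64},
\begin{equation}\label{eqn:weil}
\delta^1(X_1,X_2)=\frac{d}{dt}\Big|_{t=0}\rho_t(r).
\end{equation}

\section{The torsion formula and the vanishing identity}\label{sec:twobridge}

We return to the two-bridge knot of type $(p,q)$ and keep the notation $w,k,v,\phi_g$ of the introduction. We abbreviate
\[
s=m-m^{-1},\qquad n=\frac{p-1}2,\qquad \epsilon=\epsilon_k,\qquad \phi_w'=\frac{\partial\phi_w}{\partial u}.
\]
By the definition of $\epsilon_k$ we have $kq\equiv\epsilon\pmod{2p}$. Let $g\mapsto g^\dagger$ be the automorphism of the free group that exchanges $g_1$ and $g_2$. We use three classical facts.
\begin{enumerate}
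\item[(a)] The exterior $M$ is simple homotopy equivalent to the complex of $\langle g_1,g_2\mid r\rangle$, where $r=wg_1w^{-1}g_2^{-1}$. The elements $\mu=g_1$ and $\lambda=w^\dagger w$ form a basis of $\pi_1(\partial M)$. If $q=\pm1$, then $K$ is a torus knot. See \cite[Chapter 12]{BZ03} and \cite{Ril72}.
\item[(b)] For fixed $m\neq0$, the assignment \eqref{eqn:rep} identifies $\tr_\mu^{-1}(m+m^{-1})$ with the set of roots $u\notin\{0,s^2\}$ of $\phi_w$ \cite{Ril84}. The two excluded values are those for which the matrices have a common eigenvector.
\item[(c)] For $m=1$, the polynomial $\phi_w\in\Zbb[u]$ has degree $n$, constant term $1$, and no multiple root \cite{Ril72}.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\rho$ be an irreducible representation of the form \eqref{eqn:rep} with $m\neq\pm1$ and $\phi_w'\neq0$. Then $\rho$ is $\mu$-regular, $v_{11}\phi_v\neq0$, and
\[
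\Tbb_\mu(\chi_\rho)=\pm\frac{m^{\epsilon+1}}{2(m^2-1)}\,\frac{w_{11}\,\phi_w'}{v_{11}\,\phi_v},
\]
with a sign independent of $\rho$.
\end{theorem}

\begin{theorem}\label{thm:main2}
If $K$ is hyperbolic, then for all but finitely many $c\in\Cbb$ the set $\tr_\mu^{-1}(c)$ consists of $\mu$-regular characters, and
\[
\sum_{\chi_\rho\in\tr_\mu^{-1}(c)}\frac1{\Tbb_\mu(\chi_\rho)}=0.
\]
\end{theorem}

\subsection{A proof of Theorem \ref{thm:main}}\label{sec:proof1}

Both proofs rest on the following identity.

\begin{lemma}\label{lem:key}
For every word $g$ we have $(g\,g_1^{\pm1}g^{-1})_{12}=\pm g_{11}\phi_g$ in $\Zbb[m^{\pm1},u]$.
\end{lemma}

\begin{proof}
We have $\rho(g_1)=mI+\binom{1}{-s}\begin{pmatrix}0&1\end{pmatrix}$. The first entry of $\rho(g)\binom1{-s}$ is $\phi_g$, and the second entry of $\begin{pmatrix}0&1\end{pmatrix}\rho(g)^{-1}$ is $g_{11}$. This settles the exponent $+1$, and inversion changes the sign of the $(1,2)$-entry.
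\end{proof}

Let $\rho$ be as in the theorem. Note that $w_{11}\neq0$, since $w_{11}=sw_{12}$ with $s\neq0$ and $\rho(w)$ is invertible. Note also that conjugation by $\rho(g_2)$ multiplies the $(1,2)$-entry of any matrix by $m^2$. We evaluate \eqref{eqn:def} with
\[
b_1=(0,e_2),\qquad b_2=(0,e_3),\qquad h^2\in\Cbb e_3.
\]

\begin{claim}\label{claim1}
$\det(\delta^1b_1,\delta^1b_2,e_3)=-m^2w_{11}\phi_w'$.
\end{claim}

\begin{proof}
For $Z\in\g$ put $\xi(Z)=\tr(Z\rho(g_2))=sZ_{11}-uZ_{12}$. The word $rg_2$ is conjugate to $g_1$, so its trace is constant along the deformation given by $(0,Z)$. By \eqref{eqn:weil} this gives $\xi(\delta^1(0,Z))=-\xi(Z)$. In particular $\xi(\delta^1b_1)=-s$ and $\xi(\delta^1b_2)=0$. Since
\[
s\det(X,Z,e_3)=X_{12}\,\xi(Z)-\xi(X)\,Z_{12}\qquad\text{for all } X,Z\in\g,
\]
the determinant in the claim equals $(\delta^1b_2)_{12}$.

The deformation given by $b_2$ replaces $u$ with $u-mt$ in \eqref{eqn:rep}. By Lemma \ref{lem:key} we have the polynomial identity $r_{12}=m\,(wg_1w^{-1})_{12}=m\,w_{11}\phi_w$. As $\phi_w$ vanishes at $\rho$, it follows that $(\delta^1b_2)_{12}=-m^2w_{11}\phi_w'$.
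\end{proof}

\begin{claim}\label{claim2}
$\det(\delta^0e_1,\delta^0e_2,\delta^0e_3,h,b_1,b_2)=\frac12(m^2-1)F_1(h)$ for every $1$-cochain $h=(X_1,X_2)$.
\end{claim}

\begin{proof}
Choose eigenvectors $E_\pm\in\g$ of $g_1$ with eigenvalues $m^{\pm2}$ and with $\det(E_+,E_-,P)=1$. We may replace $(e_1,e_2,e_3)$ by $(E_+,E_-,P)$ in the first three columns. The cochains $\delta^0P,b_1,b_2$ have first component zero. After exchanging the columns $\delta^0P$ and $h$, the matrix is thus block triangular, and the determinant in the claim is
\[
-\det\big((m^2-1)E_+,\ (m^{-2}-1)E_-,\ X_1\big)\cdot\det(g_2\cdot P-P,\ e_2,\ e_3).
\]
The vectors $E_\pm$ are orthogonal to $P$, and $\langle P,P\rangle=2s^2$. So the first determinant is $-s^2\langle P,X_1\rangle/(2s^2)=-F_1(h)/2$. The second is $(g_2\cdot P-P)_{12}=m^2-1$.
\end{proof}

By Claim \ref{claim2}, the kernel of $F_1$ on $1$-cochains is $\operatorname{Im}\delta^0\oplus\Cbb b_1\oplus\Cbb b_2$. By Claim \ref{claim1}, the vectors $\delta^1b_1,\delta^1b_2,e_3$ are linearly independent. Hence every cocycle killed by $F_1$ is a coboundary, and $\rho$ is $\mu$-regular. It follows that $(\delta^1b_1,\delta^1b_2)$ is a basis of $\operatorname{Im}\delta^1$ and that $F_2(e_3)\neq0$.

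\begin{claim}\label{claim3}
$F_2(e_3)=\pm4m^{1-\epsilon}v_{11}\phi_v$, with a sign independent of $\rho$.
\end{claim}

\begin{proof}
For $i\in\Zbb$ let $x_i=g_1^{\epsilon_i}$ if $i$ is odd and $x_i=g_2^{\epsilon_i}$ if $i$ is even. This sequence has period $2p$. It satisfies $x_0=g_2$, $x_p=g_1^{-1}$, and $x_{-i}=x_i^{-1}$ for $p\nmid i$. Therefore
\[
x_0x_1\cdots x_{2p-1}=g_2\,w\,g_1^{-1}w^{-1}=r^{-1}.
\]
The odd integer $\ell=-\epsilon k$ satisfies $\ell q\equiv-1\pmod{2p}$, so $\epsilon_{\ell+i}=(-1)^{\lfloor(iq-1)/p\rfloor}$. Hence $x_{\ell+i}$ equals $x_i^\dagger$ if $p\nmid i$, and equals $(x_i^\dagger)^{-1}$ if $p\mid i$. This gives
\[
x_{\ell+1}\cdots x_{\ell+2p}=w^\dagger g_2\,(w^\dagger)^{-1}g_1^{-1}=r^\dagger.
\]
So $r^\dagger$ is a cyclic permutation of $r^{-1}$. Explicitly, $r^\dagger=y^{-1}r^{-1}y$, where
\[
y=(x_{1-k}\cdots x_{-1})^{-1}=v\quad\text{if }\epsilon=1,\qquad
y=x_0\cdots x_k=g_2vg_1^{-1}\quad\text{if }\epsilon=-1.
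\]
Using $wg_1w^{-1}=rg_2$, we obtain in the free group
\[
\lambda g_1\lambda^{-1}g_1^{-1}=\big(w^\dagger r\,(w^\dagger)^{-1}\big)\,r^\dagger=\big(w^\dagger r\,(w^\dagger)^{-1}\big)\big(y^{-1}r^{-1}y\big).
\]
For any $g$ we have $\langle P,g\cdot e_3\rangle=4\tr(\rho(g^{-1}g_1g)e_3)=4(g^{-1}g_1g)_{12}$. Thus \eqref{eqn:F} becomes
\[
F_2(e_3)=\pm4\Big(\big((w^\dagger)^{-1}g_1w^\dagger\big)_{12}-(yg_1y^{-1})_{12}\Big).
\]
The first term vanishes at $\rho$, because $r^\dagger=1$ in $\pi_1(M)$ means $(w^\dagger)^{-1}g_1w^\dagger=g_2$. The word $yg_1y^{-1}$ is $vg_1v^{-1}$ if $\epsilon=1$, and is $g_2(vg_1v^{-1})g_2^{-1}$ if $\epsilon=-1$. By Lemma \ref{lem:key}, its $(1,2)$-entry is $m^{1-\epsilon}v_{11}\phi_v$.
\end{proof}

In particular $v_{11}\phi_v\neq0$. Taking $h^2=e_3/F_2(e_3)$ and inserting the three claims into \eqref{eqn:def}, we get
\[
\Tbb_\mu(\chi_\rho)=\pm\frac{m^2w_{11}\phi_w'}{4m^{1-\epsilon}v_{11}\phi_v}\cdot\frac{2}{m^2-1}.
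\]
The only unspecified signs are those of \eqref{eqn:F} and \eqref{eqn:def}, which do not depend on $\rho$. This proves Theorem \ref{thm:main}. \qed

\subsection{A proof of Theorem \ref{thm:main2}}\label{sec:proof2}

Deleting the $k$-th letter $g_1^{\epsilon}$ of $w$ gives the word $\widehat w=(vg_1^{-\epsilon}v^{-1})\,w$.

\begin{claim}\label{claim4}
If $\phi_w=0$ and $m\neq\pm1$, then $\phi_{\widehat w}=\epsilon s\,v_{11}\phi_v/w_{11}$.
\end{claim}

\begin{proof}
From $w_{11}=sw_{12}$ and $\det\rho(w)=1$ we get $\rho(w)\binom1{-s}=\binom{0}{-s/w_{11}}$. Multiply on the left by $\rho(vg_1^{-\epsilon}v^{-1})$, take the first entry, and apply Lemma \ref{lem:key}.
\end{proof}

Since $m^2-1=ms$, Claim \ref{claim4} turns Theorem \ref{thm:main} into the equation \eqref{eqn:short}, again with a sign independent of $\rho$.

\begin{claim}\label{claim5}
If $q\neq\pm1$, then $\deg_u\phi_{\widehat w}\leq n-2$.
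\end{claim}

\begin{proof}
Here $3\le|q|\le p-2$ and $3\leq k\leq p-2$. The integers $\epsilon+q$ and $\epsilon-q$ have opposite signs and absolute values strictly between $0$ and $p$. As $(k\pm1)q\equiv\epsilon\pm q\pmod{2p}$, it follows that $\epsilon_{k-1}=-\epsilon_{k+1}$. So the two neighbors of the deleted letter cancel in $\widehat w$, and $n-2$ of the $n$ letters $g_2^{\pm1}$ of $w$ remain. The claim follows, since $\rho(g_2^{\pm1})$ has degree one in $u$ and $\rho(g_1^{\pm1})$ does not involve $u$.
\end{proof}

Counting letters in the same way gives $\deg_u\phi_w\le n$. For all but finitely many $m$, the polynomial $\phi_w$ has degree $n$ in $u$, has no multiple root, and is nonzero at $u=0$ and $u=s^2$. Indeed, these conditions are Zariski open in $m$, and they hold at $m=1$ by (c). Fix such an $m\neq\pm1$ and let $c=m+m^{-1}$. By (b), the $n$ roots correspond to the points of $\tr_\mu^{-1}(c)$, and Theorem \ref{thm:main} applies to each of them. By \eqref{eqn:short} and the residue theorem, for large $R$ we have
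\[
\sum_{\chi_\rho\in\tr_\mu^{-1}(c)}\frac1{\Tbb_\mu(\chi_\rho)}
=\pm2m^{-\epsilon}\sum_{\phi_w=0}\frac{\phi_{\widehat w}}{\phi_w'}
=\pm\frac{m^{-\epsilon}}{\pi\sqrt{-1}}\oint_{|u|=R}\frac{\phi_{\widehat w}}{\phi_w}\,du.
\]
If $K$ is hyperbolic, then $q\neq\pm1$ by (a), so the integrand is $O(R^{-2})$ by Claim \ref{claim5}. Letting $R\to\infty$ proves Theorem \ref{thm:main2}. \qed

\begin{remark}
For the figure-eight knot $(p,q)=(5,3)$ we have $w=g_1g_2^{-1}g_1^{-1}g_2$, $k=3$ and $\widehat w=g_1$. Then \eqref{eqn:short} gives the known value $\Tbb_\mu=\pm\frac12\phi_w'=\pm\frac12\sqrt{(c^2-1)(c^2-5)}$, see \cite{Por97}. For $q=\pm1$ the deleted letter is the first one, and nothing cancels. In that case the sum is known to be nonzero \cite{TY21}.
\end{remark}

\begin{thebibliography}{GKY21}

\bibitem[BZ03]{BZ03}
G.~Burde and H.~Zieschang, \emph{Knots}, 2nd ed., De Gruyter Studies in Mathematics 5, Walter de Gruyter, Berlin, 2003.

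\bibitem[Che19]{Che19}
E.~Chesebro, \emph{Farey recursion and the character varieties for 2-bridge knots}, arXiv:1902.01968.

\bibitem[DHY09]{DHY09}
J.~Dubois, V.~Huynh, and Y.~Yamaguchi, \emph{Non-abelian Reidemeister torsion for twist knots}, J. Knot Theory Ramifications 18 (2009), 303--341.

\bibitem[Dub06]{Dub06}
J.~Dubois, \emph{Non abelian twisted Reidemeister torsion for fibered knots}, Canad. Math. Bull. 49 (2006), 55--71.

\bibitem[GKY21]{GKY21}
D.~Gang, S.~Kim, and S.~Yoon, \emph{Adjoint Reidemeister torsions from wrapped M5-branes}, Adv. Theor. Math. Phys. 25 (2021), 1819--1845.

\bibitem[MY25]{MY25}
J.~March\'e and S.~Yoon, \emph{Reidemeister torsion of two-bridge knots and signatures of TQFT}, arXiv:2511.13129.

\bibitem[OT15]{OT15}
T.~Ohtsuki and T.~Takata, \emph{On the Kashaev invariant and the twisted Reidemeister torsion of two-bridge knots}, Geom. Topol. 19 (2015), 853--952.

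\bibitem[Por97]{Por97}
J.~Porti, \emph{Torsion de Reidemeister pour les vari\'et\'es hyperboliques}, Mem. Amer. Math. Soc. 128 (1997), no.~612.

\bibitem[Ril72]{Ril72}
R.~Riley, \emph{Parabolic representations of knot groups, I}, Proc. London Math. Soc. (3) 24 (1972), 217--242.

\bibitem[Ril84]{Ril84}
R.~Riley, \emph{Nonabelian representations of 2-bridge knot groups}, Quart. J. Math. Oxford (2) 35 (1984), 191--208.

\bibitem[Tra16]{Tra16}
A.~T.~Tran, \emph{Adjoint twisted Alexander polynomials of genus one two-bridge knots}, arXiv:1604.03181.

\bibitem[TTY26]{TTY26}
R.~Tange, Y.~Terashima, and Y.~Yamaguchi, \emph{Integrality of genus-$g$ indices with adjoint Reidemeister torsions of twist knots}, arXiv:2606.27006.

\bibitem[Tur01]{Tur01}
V.~Turaev, \emph{Introduction to combinatorial torsions}, Birkh\"auser, Basel, 2001.

\bibitem[TY21]{TY21}
A.~T.~Tran and Y.~Yamaguchi, \emph{Adjoint Reidemeister torsions of once-punctured torus bundles}, arXiv:2109.07058.

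\bibitem[Wei64]{Wei64}
A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. (2) 80 (1964), 149--157.

\bibitem[Yoo22a]{Yoo22a}
S.~Yoon, \emph{A vanishing identity on adjoint Reidemeister torsions of twist knots}, Algebr. Geom. Topol. 22 (2022), 227--249.

\bibitem[Yoo22b]{Yoo22b}
S.~Yoon, \emph{Adjoint Reidemeister torsions of two-bridge knots}, Proc. Amer. Math. Soc. 150 (2022), 4543--4556. Our comparisons refer to the version arXiv:2009.12051.

\end{thebibliography}

\end{document}
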